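\documentclass[reqno,twoside,final]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Conj}{Conjecture}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}
\title[Hypersurfaces approaching a quadratic cone]{A short proof of the
Khovanskii--Novikov theorem on hypersurfaces approaching a quadratic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a closed connected hypersurface in $\R^{k+l}$ have second quadratic
form of signature $(k-1,l)$ and approach the cone $|x|=|y|$, $x\in\R^k$,
$y\in\R^l$, at infinity. Khovanskii and Novikov proved that it separates
two affine subspaces of dimensions $k-1$ and $l$. We give a short proof
which needs neither Morse theory nor homology: the subspaces are found
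first, and the signature is then read off at the points nearest to them.
We also show that the hypersurface is a radial graph, extending their
three-dimensional result to all dimensions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about an affine case of a conjecture of Arnold
\cite{Arnold}. We begin with the conjecture.

\begin{Def}
A smooth hypersurface is \emph{$(r,s)$-hyperbolic} if at each point its
second quadratic form is nondegenerate, with $r$ squares of one sign and
$s$ squares of the other. The order of $r$ and $s$ plays no role.
\end{Def}

The model is the projective quadric defined by a form of signature
$(r+1,s+1)$. A maximal positive and a maximal negative subspace of the
form give projective subspaces of dimensions $r$ and $s$ on opposite
sides of the quadric.

\begin{Conj}[Arnold, first claim]
If a connected $(r,s)$-hyperbolic hypersurface bounds a domain in
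$\R P^{r+s+1}$, then it separates two projective subspaces of
dimensions $r$ and $s$.
\end{Conj}

This is known for locally convex hypersurfaces, see \cite{Arnold}.
Khovanskii and Novikov proved a version for convex-concave bodies in
$\R P^3$ in \cite{KNline}, and the following affine version in
\cite{KN}. Write points of $\R^n=\R^k\times\R^l$, where $k,l\ge1$, as
$p=(x,y)$, and let
\[
K=\{|x|=|y|\}.
\]
Throughout, $M\subset\R^n$ is a smooth connected hypersurface without
boundary, closed as a subset. Its complement has two components. The
conditions at infinity are recalled in \S\ref{ssec:def}.

\begin{Thm}[Khovanskii--Novikov]\label{thm:main}
Suppose that $M$ is $(k-1,l)$-hyperbolic and approaches $K$ at infinity.
Then one component of $\R^n\setminus M$ contains an affine subspace of
dimension $l$, and the other contains an affine subspace of dimension
$k-1$.

More precisely, after interchanging $x$ and $y$ if necessary (this can be
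needed only for $k=l$), we have $M\subset\{|x|>|y|\}$, and one can take
the subspaces
\[
L=\{x=0\},\qquad L_R=\{x_1=R,\ y=0\}
\]
with any sufficiently large $R$.
\end{Thm}

The proof in \cite{KN}, the only one we know of, has three stages. First,
by gluing caps to large pieces of $M$, the Gauss map is shown to be a
diffeomorphism onto one of the domains into which $K$ cuts the unit
sphere. Second, one finds out which domain it is. This takes Morse theory
for a height function on the noncompact manifold $M$, together with the
topology and relative homology of quadrics. Third, a Rolle-type lemma is
applied to a smoothed auxiliary function, after the Gauss images of its
level sets have been computed.

Our main observation is that the second stage is unnecessary. On
whichever side of $K$ the normals lie, one obtains two subspaces
separated by $M$, with dimensions adding up to $\dim M$. At the point of
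$M$ nearest to such a subspace, $M$ bends away from it in at least as
many directions as the subspace has dimensions. So the two dimensions
\emph{are} the signature. We also replace the third stage by one
directional derivative of $|y|-|x|$. From the first stage we need only
the injectivity of the Gauss map. Here we keep the cap argument, which is
due to \cite{KN} (see also Ghomi \cite{Ghomi}), and give it in full.

The proof of Theorem~\ref{thm:main} occupies \S\ref{sec:proof}. In
\S\ref{sec:rays} we deduce a complement.

\begin{Thm}\label{thm:rays}
In the situation of Theorem~\ref{thm:main}, the projection
$p\mapsto p/|p|$ is a diffeomorphism of $M$ onto
$\Sph^{n-1}\cap\{|x|>|y|\}$.
\end{Thm}

For surfaces in $\R^3$ this projection is shown to be an embedding in
\cite[Theorem~2]{KN}, by means of a formula of Arnold for the Euler
characteristic. Our argument works in all dimensions.

\section{Hypersurface stays on one side of the cone}\label{sec:proof}

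\subsection{Conditions at infinity and plan of the proof}\label{ssec:def}
Let $G\colon M\to\Sph^{n-1}$ be the Gauss map, that is, a unit normal
field. Write $G=(a,b)$ with $a\in\R^k$ and $b\in\R^l$. The Gauss image of
the cone is $T=\Sph^{n-1}\cap\{|a|=|b|\}$.

In \cite[\S3.1]{KN}, approaching $K$ at infinity consists of two
requirements, with $\varepsilon>0$ arbitrary. Outside a large ball, $M$ is
the image of $K$ under a diffeomorphism $\varepsilon$-close to the
identity. And the Gauss map takes the section of $M$ by a large sphere
diffeomorphically onto a copy of $T$ which is $\varepsilon$-close to $T$.
(We state the second requirement as it is understood and used in
\cite[\S3.3]{KN}.) We need only the following consequences of these
requirements.

\begin{enumerate}
\item[(A)] For every $\varepsilon>0$ there are compact sets $C$, $C'$ and
a diffeomorphism $\phi\colon K\setminus C\to M\setminus C'$ with
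$|\phi(p)-p|<\varepsilon$ for all $p$.
\item[(B)] Every compact subset of $M$ lies in a compact domain
$X\subset M$ with smooth boundary such that $G$ is one-to-one on
$\partial X$.
\item[(C)] Every point of $T$ is the limit of $G(p_j)$ for some sequence
$p_j\in M$ tending to infinity.
\end{enumerate}
The domains in (B) are the parts of $M$ inside the large spheres. By (A),
\begin{equation}\label{eq:limit}
|x|-|y|\to0\qquad\text{as }M\ni(x,y)\to\infty .
\end{equation}
Also $n\ge3$, since for $n=2$ the cone has four ends and a connected
curve has at most two.

From now on we assume (A)--(C) and that the second quadratic form of $M$
is nondegenerate. Its signature is then constant, but we do not prescribe
it until the last paragraph of the proof. Thus our assumptions are
symmetric in $x$ and $y$. We show that the normals of $M$ lie on one side
of $K$, then that $M$ lies on the same side, and finally we compute the
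signature.

The topological tools are standard: the Jordan--Brouwer separation
theorem, simple connectedness of $\Sph^{n-1}$, and homotopy invariance of
intersection numbers modulo~$2$.

\subsection{Gauss image of $M$}

\begin{Lem}\label{lem:gauss}
The map $G$ is open and one-to-one. Either $|a|>|b|$ everywhere on $M$,
or $|a|<|b|$ everywhere on $M$.
\end{Lem}

\begin{proof}
By nondegeneracy $G$ is a local diffeomorphism, hence open. Join two
given points of $M$ by a path, and take a domain $X$ as in (B) containing
this path. Passing to a component, assume that $X$ is connected.

For each component $B$ of $\partial X$, the embedded hypersurface $G(B)$
bounds two compact domains in $\Sph^{n-1}$. A thin collar of $B$ in $X$
is mapped into one of them. Attach the other one to $X$ along
$B\cong G(B)$, and extend $G$ to it by the inclusion. Doing this for all
$B$, we obtain a local homeomorphism from a compact connected manifold
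without boundary to $\Sph^{n-1}$. It is a covering, so it is one-to-one
because $n\ge3$. In particular the two given points have different
images.

Suppose that $G(p)\in T$. The image of a bounded neighborhood of $p$ is a
neighborhood of $G(p)$, so by (C) it contains the normals at arbitrarily
distant points. This contradicts injectivity. Hence $|a|-|b|$ has no
zeros on the connected manifold $M$.
\end{proof}

\subsection{The maximum Lemma}
As in the Rolle lemma of \cite{KN}, we pass from normals to points by
looking at an extremum.

\begin{Lem}\label{lem:max}
If $|a|>|b|$ on $M$, then $|x|>|y|$ on $M$.
\end{Lem}

\begin{proof}
Suppose that $f=|y|-|x|$ is nonnegative somewhere on $M$. By
\eqref{eq:limit}, $f|_M$ then attains its maximum at some point $p=(x,y)$.
Let $G(p)=(a,b)$, choose a unit vector $w\in\R^l$ with $y=|y|w$, and put
$u=-\langle b,w\rangle a/|a|^2$. The vector $(u,w)$ is orthogonal to
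$G(p)$, and $|u|\le|b|/|a|<1$. Take a curve $\gamma$ in $M$ leaving $p$
with velocity $(u,w)$. For small $t>0$,
\[
f(\gamma(t))=|y+tw|-|x+tu|+o(t)\ge f(p)+(1-|u|)t+o(t)>f(p),
\]
a contradiction.
\end{proof}

\subsection{The nearest point Lemma}
Given a unit normal $\nu$ at $p$, write $M$ near $p$ as a graph
$\{p+\xi+h(\xi)\nu\}$ over $\xi\in T_pM$. The second quadratic form with
respect to $\nu$ is the Hessian of $h$ at $0$. The next lemma is a variant
of the classical way to find an elliptic point on a compact surface, with
a cylinder in place of the touching sphere.

\begin{Lem}\label{lem:near}
Let a component $W$ of $\R^n\setminus M$ contain an affine subspace
$\Lambda$ whose distance to $M$ is attained. Then the second quadratic
form with respect to the normal pointing out of $W$ has at least
$\dim\Lambda$ positive squares.
\end{Lem}

\begin{proof}
Let $p\in M$ and $q\in\Lambda$ realize the distance $d>0$. The vector
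$\nu=(p-q)/d$ is orthogonal to both $M$ and $\Lambda$, and it points out
of $W$ because $[q,p)\subset W$. In particular $\Lambda-q\subset T_pM$.
For small $\xi\in\Lambda-q$, the point $p+\xi+h(\xi)\nu\in M$ is at
distance $d+h(\xi)$ from $q+\xi\in\Lambda$, so $h(\xi)\ge0$. Thus the
second quadratic form is nonnegative on $\Lambda-q$. Being nondegenerate,
it has at least $\dim\Lambda$ positive squares.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{ssec:end}
Consider first the case $|a|>|b|$ of Lemma~\ref{lem:gauss}. By
Lemma~\ref{lem:max} we have $M\subset\{|x|>|y|\}$, so $M$ misses $L$. By
\eqref{eq:limit} the set $M\cap\{y=0\}$ is bounded, so $M$ misses $L_R$
for large $R$.

These subspaces lie on different sides of $M$. Indeed, let $\sigma$ be
the segment joining $Re_n\in L$ to $Re_1\in L_R$, where $e_1,\dots,e_n$
is the standard basis. It crosses $K$ once, transversally. Take $\phi$
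from (A) with $\varepsilon=1$. For large $R$, the segment is at distance
more than $1$ from $C\cup C'$, and its ends are at distance more than $1$
from $K$. So the homotopy $(1-t)p+t\phi(p)$ avoids the ends of $\sigma$,
and the preimage of $\sigma$ stays in a compact part of $K\setminus C$.
Hence the intersection number of $\sigma$ with $M$ is odd, as it is with
$K$. Denote the components of $\R^n\setminus M$ by $U\supset L$ and
$V\supset L_R$.

By \eqref{eq:limit}, both $|x|$ and $|y|$ tend to infinity at infinity in
$M$. Therefore the distances from $L$ and from $L_R$ to $M$ are attained.
With respect to the normal pointing from $U$ to $V$, Lemma~\ref{lem:near}
gives at least $l$ positive squares when applied to $L$, and at least
$k-1$ negative squares when applied to $L_R$. Since $\dim M=l+(k-1)$, the
hypersurface is $(k-1,l)$-hyperbolic.

In the case $|a|<|b|$ the same argument applies with $x$ and $y$
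interchanged, and shows that $M$ is $(l-1,k)$-hyperbolic. If $M$ is given
to be $(k-1,l)$-hyperbolic, this forces $k=l$, and the interchange brings
us back to the first case. Theorem~\ref{thm:main} is proved.\qed

\section{Rays from the origin}\label{sec:rays}

Here we prove Theorem~\ref{thm:rays}. We keep the notation of
\S\ref{ssec:end}, so $|a|>|b|$ on $M$, and we let $G$ point into $V$. The
proof of the next lemma is a linking argument of the kind familiar from
critical point theory: if the lemma failed, we could push $L$ inside $U$
until it met $L_R$.

\begin{Lem}\label{lem:support}
$\langle p,G(p)\rangle>0$ for all $p\in M$.
\end{Lem}

\begin{proof}
Suppose that $\langle p_0,G(p_0)\rangle\le0$. A linear map $A$ preserving
$|x|^2-|y|^2$ acts on normal directions by its inverse transpose, which
preserves the same form. So replacing $M$ by $AM$ preserves all our
assumptions and the sign of $\langle p,G(p)\rangle$. Such maps act
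transitively on the rays in $\{|x|>|y|\}$. We may therefore assume that
$G(p_0)=e_1$, and then $x_1\le0$ at $p_0$.

Choose $\delta>0$ with $L+2\delta e_1\subset U$. By
Lemma~\ref{lem:gauss}, $G(M\cap\{x_1<\delta\})$ is a neighborhood of
$e_1$, and $G$ avoids this neighborhood on $M\cap\{x_1>\delta\}$. On the
latter set the vector field
\[
Z=\frac{e_1-G}{1-\langle G,e_1\rangle}
\]
is thus bounded, and it satisfies $\langle Z,e_1\rangle=1$ and
$\langle Z,G\rangle=-1$. Using a partition of unity, extend $Z$ to a
smooth bounded field on the half-space $\{x_1>\delta\}$, keeping
$\langle Z,e_1\rangle=1$. Its flow exists for all positive times and
increases $x_1$ at unit speed. A trajectory starting in $U$ stays in $U$,
because $Z$ points strictly into $U$ along $M$.

Fix $R>2\delta$ with $L_R\subset V$. In time $R-2\delta$ the flow takes
$(0,y)+2\delta e_1$ to a point of $U\cap\{x_1=R\}$ whose
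$\R^l$-component is $y-g(y)$, where $g\colon\R^l\to\R^l$ is continuous
and bounded. By Brouwer's theorem $g$ has a fixed point. The
corresponding point of $U$ lies in $L_R\subset V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
By Lemma~\ref{lem:support}, a ray from the origin can meet $M$ only
transversally, and only in passing from $U$ to $V$. So it meets $M$ at
most once, and the projection is a one-to-one local diffeomorphism into
$\Sph^{n-1}\cap\{|x|>|y|\}$. The ray through $e_1$ does meet $M$, since it
joins $0\in U$ to $Re_1\in V$. Any other ray in $\{|x|>|y|\}$ is reduced
to this one by a linear map preserving $|x|^2-|y|^2$.
\end{proof}

\end{document}
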